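\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Entropy of multiplicative integer systems]{Short proofs of the entropy formulas for multiplicative integer systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives short proofs of the two entropy theorems of Ban, Hu and Lin for multiplicative integer systems. For a decoupled system, the formula is obtained by adding one integer at a time. For a coupled system, a single comparison between the patterns on $[1,Qm)$ and those on $[1,Q^{k+1}m)$ yields the existence of the entropy, the two-sided estimate and the limit formula, for all $Q\geq 2$ at once.

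The lower estimate requires a condition on the transition matrix, which the golden mean shift satisfies, and counterexamples show that the condition cannot be dropped. All the other assertions are proved for every transition matrix that defines a nonempty system.
\end{abstract}

\maketitle

\section{Introduction}

The study of multiplicative integer systems began with the set
\[
\mathbb{X}_{Q}^{0}=\left\{x\in\{0,1\}^{\mathbb{N}} \mid x_{i}x_{Qi}=0 \text{ for all } i\geq 1\right\},\qquad Q\geq 2.
\]
For $Q=2$, its Minkowski dimension was computed by Fan \emph{et al.} \cite{FLM} and its Hausdorff dimension by Kenyon \emph{et al.} \cite{KPS}. More general systems are treated in \cite{BHLai,BHLL,BHL,PSSS}. This note concerns the two main results of Ban, Hu and Lin, Theorems 1.3 and 1.4 of \cite{BHL}. Statement numbers from \cite{BHL} refer to the arXiv version.

For a system $\mathbb{X}\subseteq\{0,1\}^{\mathbb{N}}$, let $X_{n}=\{(x_{1},\ldots,x_{n})\mid x\in\mathbb{X}\}$. The entropy is
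\[
h(\mathbb{X})=\lim_{n\rightarrow\infty}\frac{1}{n}\log|X_{n}|,
\]
and the Minkowski dimension is $h(\mathbb{X})/\log 2$. Throughout, intervals are sets of integers. A pattern on a finite set $E\subset\mathbb{N}$ is \emph{admissible} if it obeys each defining constraint of $\mathbb{X}$ whose cells all lie in $E$. The set of these patterns is denoted by $\Sigma(E)$.

The idea for coupled systems can be seen in the simplest case, where $x_{i}x_{2i}=x_{i}x_{i+1}=0$ for all $i$. Deleting $4,6,8,12$ from $[1,16)$ leaves the three pieces
\[
[1,4),\qquad \{5,9,10,11\},\qquad \{7,13,14,15\},
\]
and no constraint links two of them. Each of the last two pieces carries $9$ admissible patterns. In the same way, deleting $2m$ cells from $[1,8m)$ leaves $[1,2m)$ and $m$ such four-cell pieces. The entropy $h$, granted that it exists, therefore appears on both sides of
\[
2h+\log 9\leq 8h\leq 2h+\log 9+2\log 2,
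\]
and one solves for $h$. Applied to upper and lower limits, with larger pieces, the same step also proves that $h$ exists.

Two classes of systems are considered.

(i) \emph{Multi-dimensional decoupled systems.} Let $\Gamma=\{\gamma_{1},\ldots,\gamma_{d}\}$ consist of pairwise coprime integers greater than $1$, and let
\[
\mathbb{X}_{\Gamma}^{0}=\left\{x\in\{0,1\}^{\mathbb{N}} \mid x_{i}x_{\gamma_{1}i}\cdots x_{\gamma_{d}i}=0 \text{ for all } i\geq 1\right\}.
\]
Let $\mathbb{M}_{\Gamma}=\{1=q_{1}<q_{2}<\cdots\}$ be the set of products of powers of the $\gamma_{j}$, and put $\Sigma_{k}=\Sigma(\{q_{1},\ldots,q_{k}\})$. The set $\mathcal{I}_{\Gamma}$ of positive integers divisible by no $\gamma_{j}$ is periodic, so it has the density
\[
\beta_{\Gamma}=\frac{\left|\mathcal{I}_{\Gamma}\cap[1,\gamma_{1}\cdots\gamma_{d}]\right|}{\gamma_{1}\cdots\gamma_{d}}.
\]

\begin{theorem}\label{thm:dec}
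The entropy of $\mathbb{X}_{\Gamma}^{0}$ exists, and
\begin{equation}\label{eq:dec}
h(\mathbb{X}_{\Gamma}^{0})=\sum_{k=1}^{\infty}\beta_{\Gamma}\left(\frac{1}{q_{k}}-\frac{1}{q_{k+1}}\right)\log|\Sigma_{k}|.
\end{equation}
\end{theorem}

(ii) \emph{One-dimensional coupled systems.} For a $0$--$1$ matrix $A=[A_{uv}]_{u,v\in\{0,1\}}$, let
\[
\mathbb{X}_{Q}^{A}=\left\{x\in\mathbb{X}_{Q}^{0}\mid A_{x_{i}x_{i+1}}=1\text{ for all } i\geq 1\right\}.
\]
The blank lattice of degree $k$ is
\[
L_{Q;k}=\left\{(j,r)\mid 1\leq j\leq k,\ 0<r<Q^{j}\right\},
\]
and $j$ is called the \emph{row} of the cell $(j,r)$. Let $\Sigma_{Q;k}$ be the set of patterns on $L_{Q;k}$ in which every row is a word allowed by $A$, and the cells $(j,r)$ and $(j+1,Qr)$ never both carry $1$. Remark \ref{rem:same} checks that this is the lattice of \cite{BHL}. Write
\[
c_{k}=\frac{Q-1}{Q(Q^{k}-1)}.
\]

\begin{theorem}\label{thm:coup}
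Let $Q\geq 2$, and assume that $0$ may be adjacent to either symbol:
\begin{equation}\label{eq:safe}
A_{00}=A_{01}=A_{10}=1.
\end{equation}
Then the entropy of $\mathbb{X}_{Q}^{A}$ exists, for every $k\geq 1$
\begin{equation}\label{eq:bounds}
c_{k}\log|\Sigma_{Q;k}|\leq h(\mathbb{X}_{Q}^{A})\leq c_{k}\left(\log|\Sigma_{Q;k}|+k\log 2\right),
\end{equation}
and
\begin{equation}\label{eq:limit}
h(\mathbb{X}_{Q}^{A})=\lim_{k\rightarrow\infty}c_{k}\log|\Sigma_{Q;k}|.
\end{equation}
\end{theorem}

Condition (\ref{eq:safe}) is not stated in the arXiv version of \cite{BHL}, but it is used in Lemma 3.5 there, when the unused cells are filled with $0$. The abstract of the journal version takes the additive shift to be the golden mean shift, which satisfies (\ref{eq:safe}). For unrestricted $A$, the lower estimate in (\ref{eq:bounds}) is false; see Example \ref{ex:false}. Everything else remains true.

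\begin{theorem}\label{thm:gen}
For every $Q\geq 2$ and every $A$ with $\mathbb{X}_{Q}^{A}\neq\emptyset$, the entropy exists, and both the upper estimate in (\ref{eq:bounds}) and the formula (\ref{eq:limit}) hold.
\end{theorem}

The lattices $L_{Q;k}$, and the idea of separating their copies by a few cells filled with $0$, are due to \cite{BHL}. The proof there packs $[1,Q^{n}]$ with copies lying in about $n/k$ successive bands, and sums over the bands. It then finds the size of $L_{Q;k}$ by induction, separately for $Q=2$ and $Q\geq 3$, in order to count the unused cells. The entropy is evaluated along the lengths $Q^{n}$. Here the deleted cells are given by division with remainder, and only one band is used. This removes the summation, the induction and the distinction of cases, and it gives the limit along all lengths.

Formula (\ref{eq:dec}) was also obtained by Peres \emph{et al.} \cite[Theorem 2.1]{PSSS} for semigroups generated by primes, and the series (\ref{eq:ratio}) below appears there as a second form of it. The proofs in \cite{BHL,PSSS} sort the sets $i\mathbb{M}_{\Gamma}\cap[1,n]$ by size. The proof below starts from the same partition of $\mathbb{N}$ but telescopes, one integer at a time, as McNew \cite{McN} does in counting primitive sets. The increments are bounded, so the passage to the limit is immediate.

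Section 2 proves Theorem \ref{thm:dec}, and Section 3 proves Theorem \ref{thm:coup}. Section 4 gives the counterexamples and proves Theorem \ref{thm:gen}; it is not needed for the first two theorems.

\section{Multi-dimensional systems}

This section treats $\mathbb{X}_{\Gamma}^{0}$. An admissible pattern remains admissible when it is restricted, or extended by zeros. Hence $X_{n}=\Sigma([1,n])$, and the ratios $r_{k}=|\Sigma_{k}|/|\Sigma_{k-1}|$ lie in $[1,2]$. Here $|\Sigma_{0}|=|X_{0}|=1$.

\begin{proof}[Proof of Theorem \ref{thm:dec}]
By coprimality, each $n\geq 1$ is uniquely a product $iq_{k}$ with $i\in\mathcal{I}_{\Gamma}$. Every constraint lies in a single set $i\mathbb{M}_{\Gamma}$, and the constraints there are those of $\mathbb{M}_{\Gamma}$ scaled by $i$. Thus $|X_{n}|=\prod_{i\in\mathcal{I}_{\Gamma}}|\Sigma(\mathbb{M}_{\Gamma}\cap[1,n/i])|$. Passing from $n-1$ to $n=iq_{k}$ changes only the factor indexed by $i$, and multiplies it by $r_{k}$. Therefore,
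\[
\frac{1}{n}\log|X_{n}|=\sum_{k=1}^{\infty}\frac{|\mathcal{I}_{\Gamma}\cap[1,n/q_{k}]|}{n}\log r_{k}.
\]
The $k$-th term tends to $\beta_{\Gamma}(\log r_{k})/q_{k}$ and lies between $0$ and $(\log 2)/q_{k}$. Since $\sum_{k}1/q_{k}=\prod_{j}(1-1/\gamma_{j})^{-1}<\infty$, dominated convergence gives
\begin{equation}\label{eq:ratio}
h(\mathbb{X}_{\Gamma}^{0})=\beta_{\Gamma}\sum_{k=1}^{\infty}\frac{\log r_{k}}{q_{k}}.
\end{equation}
This is (\ref{eq:dec}): substitute $\log|\Sigma_{k}|=\sum_{j\leq k}\log r_{j}$ there, and interchange the two sums of nonnegative terms.
\end{proof}

\begin{remark}
If the $\gamma_{j}$ are not pairwise coprime, define $\mathbb{M}_{\Gamma}$, $\mathcal{I}_{\Gamma}$ and $\beta_{\Gamma}$ from the primes dividing $\gamma_{1}\cdots\gamma_{d}$. The same proof then gives \cite[Theorem 2.8]{BHL}.
\end{remark}

\section{One-dimensional coupled systems}

This section treats a nonempty system $\mathbb{X}_{Q}^{A}$. Put
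\[
f(n)=\log|\Sigma([1,n))|\qquad\text{and}\qquad s_{k}=\log|\Sigma_{Q;k}|.
\]

\begin{lemma}\label{lem:main}
For all $k,m\geq 1$,
\begin{equation}\label{eq:up}
f(Q^{k+1}m)\leq f(Qm)+(Q-1)m\,(s_{k}+k\log 2).
\end{equation}
If (\ref{eq:safe}) holds, then also
\begin{equation}\label{eq:low}
f(Q^{k+1}m)\geq f(Qm)+(Q-1)m\,s_{k}.
\end{equation}
\end{lemma}

\begin{proof}
Each integer in $[Qm,Q^{k+1}m)$ lies in exactly one interval $[Q^{j}m,Q^{j+1}m)$. Dividing it by $Q^{j}$ writes it uniquely as
\[
Q^{j}a+r,\qquad 1\leq j\leq k,\quad m\leq a<Qm,\quad 0\leq r<Q^{j}.
\]
Let $D$ be the set of the $(Q-1)mk$ integers with $r=0$. Deleting $D$ from $[1,Q^{k+1}m)$ leaves the piece $[1,Qm)$ and the $(Q-1)m$ pieces
\begin{equation}\label{eq:tile}
T(a)=\left\{Q^{j}a+r\mid (j,r)\in L_{Q;k}\right\},\qquad m\leq a<Qm.
\end{equation}

Every row of every $T(a)$ is preceded by a cell of $D$, so two consecutive undeleted integers lie both in $[1,Qm)$ or both in one row. Multiplication by $Q$ sends $[1,Qm)$ into $[1,Qm)\cup D$. It sends the cell $(j,r)$ of $T(a)$ to the cell $(j+1,Qr)$ of $T(a)$ if $j<k$, and out of $[1,Q^{k+1}m)$ if $j=k$. Hence no constraint links two pieces, and the constraints inside $T(a)$ are exactly those of $L_{Q;k}$.

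The undeleted cells therefore carry exactly $e^{f(Qm)}|\Sigma_{Q;k}|^{(Q-1)m}$ admissible patterns. Each has at most $2^{|D|}$ admissible extensions to $D$. Under (\ref{eq:safe}) each has at least one, namely the extension by zeros.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coup}]
Let $\underline{h}$ and $\overline{h}$ be the lower and upper limits of $f(n)/n$; both lie in $[0,\log 2]$. Since $f(n+1)\leq f(n)+\log 2$, they do not change when $n$ is restricted to the multiples of a fixed integer. Divide (\ref{eq:up}) and (\ref{eq:low}) by $m$, and take the upper and the lower limit, respectively:
\[
Q^{k+1}\overline{h}\leq Q\overline{h}+(Q-1)(s_{k}+k\log 2),\qquad
Q^{k+1}\underline{h}\geq Q\underline{h}+(Q-1)s_{k}.
\]
That is,
\begin{equation}\label{eq:squeeze}
c_{k}s_{k}\leq\underline{h}\leq\overline{h}\leq c_{k}(s_{k}+k\log 2).
\end{equation}
As $kc_{k}\rightarrow 0$, it follows that $\underline{h}=\overline{h}=\lim_{k}c_{k}s_{k}$. This common value is $h(\mathbb{X}_{Q}^{A})$, because extension by zeros shows that $X_{n}=\Sigma([1,n])$.
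\end{proof}

\begin{remark}\label{rem:same}
In \cite[Definitions 3.3 and 3.10]{BHL}, the numbered lattice is grown from the row $\{l,\ldots,l+Q-2\}$, $l=Qa+1$, by repeatedly replacing each $i$ with the integers $Qi+t$, $|t|\leq Q-1$. This operation turns an open interval $(u,v)$ into $(Qu,Qv)$. The $j$-th row is thus $(Q^{j}a,Q^{j}(a+1))$, and the lattice is $T(a)$.
\end{remark}

\begin{remark}
Both proofs apply unchanged to $N$ symbols and a constraint $x_{i}x_{Qi}\in\mathcal{C}$, with $\log N$ in place of $\log 2$. Condition (\ref{eq:safe}) becomes the requirement that $0\in\mathcal{C}$ and $A_{0v}=A_{v0}=1$ for all $v$. This gives \cite[Theorem 3.13]{BHL} under that requirement.
\end{remark}

\section{Coupled systems with general transition matrices}

This section drops condition (\ref{eq:safe}). The only matrix that needs a further argument is
\[
B=\left[\begin{array}{cc}0&1\\1&1\end{array}\right],
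\]
which forbids the word $00$. First, the lower estimate is shown to fail in general.

\begin{example}\label{ex:false}
(i) If $A$ is the identity matrix, then $\mathbb{X}_{Q}^{A}$ contains only the zero sequence, and its entropy is $0$. But $|\Sigma_{Q;k}|\geq 2$, since row $1$ may be either constant word when the other rows are zero. So the lower estimate in (\ref{eq:bounds}) fails for all $Q$ and $k$.

(ii) It can also fail for a mixing shift. Let $Q=2$ and $A=B$. For $r\geq 1$,
\begin{equation}\label{eq:odd}
x_{2r+1}=0\ \Longrightarrow\ x_{2r}=x_{2r+2}=1\ \Longrightarrow\ x_{r}=x_{r+1}=0,
\end{equation}
which is forbidden. Thus $x_{i}=1$ and $x_{2i}=0$ for all odd $i\geq 3$, and $h(\mathbb{X}_{2}^{B})\leq\frac{1}{4}\log 2$. On $L_{2;2}$, the second row is one of $010$, $011$, $110$, $111$, $101$, and only the last leaves the first row free. Hence $c_{2}s_{2}=\frac{1}{6}\log 6>\frac{1}{4}\log 2$.
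\end{example}

For $A=B$, the deleted cells can still be filled with $0$ if their neighbors carry $1$. Let $\Sigma_{Q;k}^{*}$ be the set of patterns in $\Sigma_{Q;k}$ that have $1$ at both ends of every row. The next lemma shows that this restriction costs little.

\begin{lemma}\label{lem:repair}
If $A=B$, then $\log|\Sigma_{Q;k}^{*}|\geq s_{k}-o(Q^{k})$ as $k\rightarrow\infty$.
\end{lemma}

\begin{proof}
Define $E_{0}=\emptyset$ and
\[
E_{j}=\{1,Q^{j}-1\}\cup\{Qr\pm 1\mid r\in E_{j-1}\}.
\]
Then $E_{j}\subseteq(0,Q^{j})$ contains no multiple of $Q$, and $|E_{j}|\leq 2^{j+1}-2$. Given $U\in\Sigma_{Q;k}$, form $U^{*}$ by writing, in each row $j$, the symbol $1$ on $E_{j}$ and the symbol $0$ on $QE_{j-1}$. Both row neighbors of a written $0$ receive $1$. A written $1$ at $(j,r)$ has $Q\nmid r$, so its only multiplicative constraint involves $(j+1,Qr)$, which receives $0$. Hence $U^{*}\in\Sigma_{Q;k}^{*}$.

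It suffices to find a set of $o(Q^{k})$ cells, independent of $U$, outside which $U^{*}=U$, for then $U\mapsto U^{*}$ is at most $2^{o(Q^{k})}$-to-one. If $Q\geq 3$, take all the written cells; there are fewer than $2^{k+3}$. If $Q=2$, the argument in (\ref{eq:odd}) shows that $U$ already has $1$ at each cell $(j,r)$ with $r$ odd and $1<r<2^{j}-1$, and hence $0$ at $(j+1,2r)$ when $j<k$. So only the ends of the rows and their doubles can change, and these are at most $4k$ cells.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
The last inequality in (\ref{eq:squeeze}) used only (\ref{eq:up}), so it holds for every $A$. Since $X_{n}\subseteq\Sigma([1,n])$,
\[
\limsup_{n\rightarrow\infty}\frac{1}{n}\log|X_{n}|\leq c_{k}(s_{k}+k\log 2)\qquad\text{for all }k\geq 1.
\]
As $kc_{k}\rightarrow 0$, all the assertions follow once it is shown that
\begin{equation}\label{eq:goal}
\liminf_{n\rightarrow\infty}\frac{1}{n}\log|X_{n}|\geq\limsup_{k\rightarrow\infty}c_{k}s_{k}.
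\end{equation}
Under (\ref{eq:safe}), this is part of Theorem \ref{thm:coup}.

If $A_{01}A_{10}=0$ or $A_{00}=A_{11}=0$, then the allowed words are all nondecreasing, all nonincreasing or all alternating. There are at most $n+1$ of length $n$. Hence $|\Sigma_{Q;k}|\leq Q^{k^{2}}$, the right-hand side of (\ref{eq:goal}) is $0$, and (\ref{eq:goal}) holds because the system is nonempty.

The remaining case is $A=B$. Let $y_{i}=0$ if $Q\mid i$, and $y_{i}=1$ otherwise. Define $x\in\{0,1\}^{\mathbb{N}}$ by placing any pattern from $\Sigma_{Q;k}^{*}$ on each piece $T(a)$ in (\ref{eq:tile}), and setting $x_{i}=y_{i}$ elsewhere. Then $x$ agrees with $y$ also at the ends of the rows. So a pair $x_{i}x_{i+1}$ either lies within one row or equals $y_{i}y_{i+1}$, and it is never $00$. If $Qi\in T(a)$, then $i\in T(a)$; if $Qi$ lies in no $T(a)$, then $x_{Qi}=0$. Thus $x\in\mathbb{X}_{Q}^{B}$.

Taking $m=\lfloor n/Q^{k+1}\rfloor$ for large $n$ gives $|X_{n}|\geq|\Sigma_{Q;k}^{*}|^{(Q-1)m}$. Therefore,
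\[
\liminf_{n\rightarrow\infty}\frac{1}{n}\log|X_{n}|\geq\frac{Q-1}{Q^{k+1}}\log|\Sigma_{Q;k}^{*}|=(1-Q^{-k})\,c_{k}\log|\Sigma_{Q;k}^{*}|.
\]
Letting $k\rightarrow\infty$ and applying Lemma \ref{lem:repair} yields (\ref{eq:goal}).
\end{proof}

\end{document}
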